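# Silent Until Needed: Multi-round Protocols Attain the Maximal Noise Rate of Adaptive Two-way Communication

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two parties who may choose when to speak can withstand more adversarial noise than parties who follow a fixed schedule. Agrawal, Gelles and Sahai formalized this by measuring the number of corruptions against the number of symbols actually sent. They gave a protocol that tolerates every noise rate below $2/3$, and left the maximal tolerable rate open. We show that it equals $2\sqrt2-2\approx 0.828$. For every smaller rate, we construct a deterministic protocol that exchanges two $k$-bit inputs in $O(k)$ rounds, using silence and one other symbol. The protocol escalates on demand: a party sends a further burst only in answer to evidence that the conversation has gone wrong, and each burst is sized so that provoking it is unprofitable for the adversary. Conversely, no deterministic protocol tolerates the rate $2\sqrt2-2$, for any alphabet and any finite number of rounds, even when the inputs are single bits. Both bounds come from the same second-order recurrence.

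## I. INTRODUCTION

Suppose that Alice and Bob each hold an input and wish to exchange them over a channel controlled by an adversary. How much noise can be tolerated is a basic question of interactive coding [2], [3]. When the length and the order of speaking are fixed, the answer is a fraction $1/4$ of the symbols for large alphabets [4] and $1/6$ for bits [5]. These limits arise because the adversary can concentrate on the party who speaks less.

Adaptive protocols avoid this restriction, and two models have been studied. In the first, a party either speaks or listens in each round, and noise is measured against the number of rounds [6]. Its maximal noise rate for exchanging inputs is known to be $5/16$ [7]. The second is due to Agrawal, Gelles and Sahai [8]. There, a party may send a symbol or stay silent, the adversary may create, delete or alter symbols, and noise is measured against the number of symbols sent. Every rate below $2/3$ was shown to be tolerable in [8], and every rate below $1$ if the parties share secret randomness or the noise consists of erasures. The maximal rate for deterministic protocols under general noise was left open. To our knowledge, the bound $2/3$ has not been improved, and no upper bound below $1$ was known.

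Our starting point is an idea of Aggarwal and Sabharwal [1] for fading channels with noisy feedback. Their nodes confer over many rounds and use silence as one of the feedback signals. A node raises its power only when the previous round was inconclusive, and each power level is affordable because the event that triggers it is rare. Each transmission also reveals whether the previous one was understood. We carry this idea over to adversarial noise. The length of a burst takes the place of power, and the price that the adversary pays to trigger the burst takes the place of rarity.

We obtain two results. First, every noise rate below $2\sqrt2-2$ can be tolerated. The number of rounds is linear in the input length, whereas the $2/3$ protocol of [8] reserves rounds for every possible input. Second, the rate $2\sqrt2-2$ cannot be tolerated. Since parties who have exchanged their inputs can compute any function of them, this determines the maximal noise rate of the model.

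Several ingredients come from earlier work. Encoding by position, and answering with a length proportional to the decoding margin, are from [8]. The counter in our protocol is the majority counter of Boyer and Moore [9], supplemented with a firing rule. Working one symbol of an outer code at a time to obtain linear length follows Gupta and Zhang [10]. The last step of the converse resembles classical lower bounds for linear search [11].

Section II states the model. Section III gives the protocol, Section IV gives the converse, and Section V concludes. The proofs are in the appendices.

## II. PROBLEM FORMULATION

### A. Two-way Channel with Silence

We use the model called $\mathcal M_{\rm adp}$ in [8]. Communication lasts for a fixed finite number $n$ of rounds. In every round, each party sends an element of $\Sigma\cup\{\emptyset\}$, where $\Sigma$ is a nonempty alphabet and $\emptyset$ is silence. A *position* is a round together with a direction. The adversary knows the protocol and both inputs, and may replace the content of any position by any element of $\Sigma\cup\{\emptyset\}$.

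### B. Adaptive Protocols and Noise Rate

Alice holds $x\in\{0,1\}^k$ and Bob holds $y\in\{0,1\}^k$. What a party sends is a deterministic function of its input and of what it received in earlier rounds. At the end, Bob outputs $\hat x$ and Alice outputs $\hat y$. Early termination is included, since a party may fix its output and remain silent.

For an execution, let $\mathsf{CC}$ be the number of non-silent symbols sent by the two parties, and let $\mathsf{NC}$ be the number of positions changed by the adversary. A protocol *tolerates noise rate* $\alpha$ if

$$\mathsf{NC}\le\alpha\,\mathsf{CC}\quad\Longrightarrow\quad(\hat x,\hat y)=(x,y).$$

For $0<\alpha<1$, we write

$$\lambda=\frac{\alpha}{1-\alpha},\qquad \mu=\frac1{1-\alpha}=\lambda+1,\qquad \alpha^*=2\sqrt2-2 .$$

The inequality $\lambda^2<4\mu$ is equivalent to $\alpha^2<4(1-\alpha)$. Hence

$$\alpha<\alpha^*\iff\lambda<2\sqrt\mu . \tag{1}$$

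### C. Slack

Our protocol sends only one non-silent symbol, called a *pulse*, and treats every non-silent symbol it receives as a pulse. Consider any set of positions. Let $e$ be the number of pulses sent in these positions, and $r$ the number of those that arrive non-silent. Let $f$ be the number of *forged* pulses, that is, positions that are sent silent and arrive non-silent. The *slack* of the set is

$$\phi=\mu(r-f)-e. \tag{2}$$

Thus a delivered pulse contributes $\lambda$, a deleted pulse contributes $-1$, and a forged pulse contributes $-\mu$. Slack is additive over disjoint sets, and a set in which nothing is sent has nonpositive slack.

For the set of all positions, $e=\mathsf{CC}$ and $\mathsf{NC}\ge e-r+f$, so that $\mu(\alpha\,\mathsf{CC}-\mathsf{NC})\le\phi$. It therefore suffices to show that every execution with a wrong output has negative total slack.

## III. ACHIEVABILITY: ESCALATION ON DEMAND

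In this section, we first recall the protocol of [8] and the obstacle that it meets. We then build a device that makes forgery unprofitable, and use it to reach every rate below $\alpha^*$.

### A. Prior Results: Rate 2/3 with One Reply

The protocol of [8] is essentially the following.

1) **Forward:** Alice sends a fixed number of pulses in a block of rounds reserved for her input.
2) **Reverse:** Bob picks the block with the most pulses. He sends his own input in the same way, with a number of pulses proportional to the margin of his decision.

**Theorem 1** ([8]). *Every noise rate below $2/3$ can be tolerated.*

The length of Bob's reply is constrained from both sides. It must be long enough that deleting it exhausts the slack created by Alice's delivered pulses. It must also be short enough that the adversary gains nothing by forging Alice's message and delivering the reply. Above $2/3$, these requirements conflict.

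We keep the long reply and let Alice answer when it reveals that Bob has misunderstood her. Her answer can in turn be provoked by a forgery, so Bob must be ready to answer it, and so on. The task is to make this sequence finite and to keep the adversary from profiting from it.

### B. Building Block: A Pair of Responders

Fix $0<\alpha<\alpha^*$. The bursts have the following sizes.

**Lemma 1.** *There are positive integers $J,N_0,\dots,N_J$ such that, with $N_{J+1}=0$,*

$$\lambda<\frac{N_1}{N_0}<\mu, \tag{3}$$

$$N_{j+1}+\mu N_{j-1}>\lambda N_j\quad\text{and}\quad N_{j+1}<\mu N_j\qquad(1\le j\le J). \tag{4}$$

*Proof:* See Appendix A. ∎

**Example 1 (noise rate 4/5):** Here $\lambda=4$ and $\mu=5$, and we may take

$$(N_0,\dots,N_5)=(10,\,41,\,115,\,256,\,450,\,521).$$

Suppose that the adversary forges a burst of $115$ pulses, which costs $575$ in slack. The listener answers with $256$ pulses, and delivering them earns $1024$. The other party then answers with $450$ pulses, and deleting them costs $450$. The net change is $-1$. The last burst needs no answer, because $4\cdot521<5\cdot450$. ∎

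Choose $\delta\in(0,1)$ so small that, for $1\le j\le J$,

$$(1-\delta)N_{j+1}+(\mu-\delta)N_{j-1}\ge(\lambda+\delta)N_j,\qquad N_{j+1}\le(\mu-\delta)N_j. \tag{5}$$

Let $N=\max_jN_j$ and $C_{J+1}=0$. For $j=J,J-1,\dots,0$, define

$$L_j=\max\{1,\lceil2\mu C_{j+1}/\delta\rceil\},\qquad C_j=N+L_j+2N_j. \tag{6}$$

Time is organized in *cycles*. A cycle consists of *slots* $1,\dots,J+1$, and slot $j$ has $N_j$ *offsets*, so the last slot is empty. Bob speaks in the odd slots and Alice in the even slots.

A *responder* belongs to one party. It stores a level $\ell$ and an integer count $c\ge0$, and the level is immaterial when $c=0$. At each offset of the other party's slots, it hears either one pulse or nothing. It obeys two rules.

1) **Counting:** Suppose that it hears a pulse in slot $j$. If $c=0$, it sets $(\ell,c)=(j,1)$. If $c>0$ and $\ell=j$, it increases $c$ by one. Otherwise it decreases $c$ by one.
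2) **Firing:** At the start of slot $j$, if $\ell=j-1$ and $c\ge N+L_{j-1}+N_{j-1}$, it subtracts $N_{j-1}$ from $c$ and sends a pulse at each of the $N_j$ offsets.

An offset may comprise several positions. We say that a responder of Alice and a responder of Bob are *linked* by a set of positions if both of the following hold.

- The pulses sent in these positions are exactly the pulses of the two responders.
- Each responder hears a pulse at an offset exactly when some position of the set at that offset reaches it non-silent.

**Lemma 2.** *Let two responders be linked, and let them run for any number of cycles against any adversary.*

1) *If both counts start at zero, the slack of the link is at most $0$.*
2) *If Bob's responder starts at $(\ell,c)=(0,m)$ and Alice's count starts at zero, the slack of the link is at most $\mu m+2\mu C_1$.*

*Proof:* See Appendix B. ∎

### C. Multi-round Protocol: Every Rate Below $2\sqrt2-2$

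Put

$$\kappa=N_1/N_0,\qquad\sigma=\kappa-\lambda\in(0,1),\qquad\Gamma=N_1+\dots+N_J.$$

Choose an integer $S$ and a number $\eta>0$ with

$$S>\frac{4\mu(C_0+C_1)}{\sigma},\qquad \eta\mu(\Gamma+2)\le\frac\sigma2. \tag{7}$$

Let $g=(g_1,\dots,g_T):\{0,1\}^k\to[q]^T$ be a code in which distinct codewords agree in at most $\eta T$ coordinates. Appendix A shows that $q=O_\alpha(1)$ and $T=O_\alpha(k)$ suffice. We call the coordinates *lanes*. The protocol is as follows.

1) **Opening (forward):** Each lane $t$ has $q$ groups of $S$ positions. Alice sends a pulse in every position of group $g_t(x)$.

   Let $W$ be the total number of pulses that Bob receives in the opening. For $z\in\{0,1\}^k$, let $W(z)$ be the number he receives in the groups $g_1(z),\dots,g_T(z)$ of the respective lanes. He fixes his output $\hat x$ to be a maximizer of $W(z)$, and computes
   $$m=\left\lfloor\frac{(2W(\hat x)-W)^+}{T}\right\rfloor\in\{0,\dots,S\}. \tag{8}$$

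2) **Conference (both directions):** Each lane $t$ runs $S$ cycles of its own, with its own responders $M_1,\dots,M_{J+1}$. Responder $M_i$ has *rank* $i$. The odd ranks belong to Bob and the even ranks to Alice. Responder $M_1$ starts at $(0,m)$, and all other counts start at zero.

   *Positions.* Each offset of slot $j$ has one position for every triple $(i,a,b)$, where $1\le i\le j$, $i\equiv j\pmod 2$, and $a,b\in[q]$. We call $a$ the *tag* and $b$ the *payload*. A responder sends in the positions that carry its own rank. Alice uses tag $g_t(x)$ and payload $1$. Bob uses tag $g_t(\hat x)$ and payload $g_t(y)$.

   *Routing.* Consider two pairings of the ranks:
   $$\text{differ}:\ \{1,2\},\{3,4\},\dots\qquad\qquad\text{agree}:\ \{2,3\},\{4,5\},\dots$$
   For an incoming position of rank $i$, the receiving party compares the position's tag with its own tag. It passes the position to the responder paired with $i$, using the pairing "agree" if the tags are equal and the pairing "differ" otherwise. A responder hears a pulse at an offset if some position passed to it at that offset is non-silent.

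   Only the positions of rank $1$ with tag $g_t(x)$ are passed to no responder. Alice records the pulses that she receives there as *votes*.

3) **Decision:** A vote in lane $t$ with payload $b$ supports every $z$ with $g_t(z)=b$. Alice outputs a string $\hat y$ with the most supporting votes.

Responder $M_i$ hears only in slots $j\ge i-1$ of the other party. It therefore fires only in its own party's slots $j\ge i$, and the positions it needs exist. In particular, $M_{J+1}$ never sends a pulse.

**Theorem 2.** *For every $\alpha<2\sqrt2-2$ and every $k\ge1$, the protocol above tolerates noise rate $\alpha$. It is deterministic, uses one non-silent symbol, and has $O_\alpha(k)$ rounds.*

*Proof:* See Appendix C. ∎

**Remark 1.** The proof also applies to the trivial code with $T=1$ and $q=2^k$. The parties then send only $O_\alpha(1)$ pulses, whatever the input length, but the number of rounds is exponential in $k$.

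### D. Discussion of the Protocol

Without noise, the escalation never begins. Alice sends her opening, $M_1$ converts its count into votes, and every other responder stays silent. The remaining bursts are held in reserve, like the high power levels in [1]. Bob's tag shows Alice how he understood her, and she answers his reply only if the tag is wrong.

Example 1 assumed that the adversary deletes the last answer. If it delivers that answer and the parties keep answering each other, the slack grows with each exchange. The counting rule prevents this. An answer reaches the party who provoked it at a different level from the one that party is following, so it lowers that party's count. To make the same party fire again, the adversary must restore the count by forgery. The large reserves $L_j$ make it unprofitable to move the responders back and forth between levels.

The two pairings serve different purposes. If Bob's guess is wrong, $M_1$ is linked to $M_2$, and the adversary cannot profit from Bob's reply. If his guess is right, $M_1$ must send its votes undisturbed by Alice's pulses. Forgeries can still provoke $M_2$, so it is linked to $M_3$ instead. Each additional rank starts one slot later, which is why finitely many ranks suffice.

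## IV. CONVERSE: A CHAIN OF REPLAYS

We now show that the escalation described by (4) is forced on every protocol. The adversary uses only one kind of attack. It leaves one direction untouched, and replaces the other by a recording from a different execution.

**Theorem 3.** *For any $k\ge1$, any alphabet and any finite number of rounds, no deterministic protocol tolerates noise rate $2\sqrt2-2$.*

*Proof:* See Appendix D. ∎

For $k=1$, the theorem says that even the XOR of two bits cannot be computed by both parties at this rate. Theorems 2 and 3 together answer the question of [8].

**Corollary 1** (Maximal Noise Rate). *In the model $\mathcal M_{\rm adp}$, every function on finite domains can be computed by a deterministic protocol tolerating noise rate $\alpha$ if and only if $\alpha<2\sqrt2-2$.*

The constants in Theorem 2 grow quickly as $\alpha$ approaches $\alpha^*$. The same attack shows that rapid growth is unavoidable.

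**Corollary 2.** *Let $2/3\le\alpha<\alpha^*$. Every protocol that tolerates noise rate $\alpha$ sends $2^{\Omega(1/\sqrt{\alpha^*-\alpha})}$ symbols in some execution.*

*Proof:* See Appendix D. ∎

## V. CONCLUSIONS

We determined the maximal noise rate of deterministic adaptive protocols when noise is measured against the symbols sent. It equals $2\sqrt2-2$. This is the point at which the recurrence $w_{j+1}=\lambda w_j-\mu w_{j-1}$ stops oscillating. Below it, a finite sequence of on-demand bursts makes every forgery unprofitable. At or above it, the bursts would have to grow forever.

Our protocol is linear in the length of the inputs. Whether the same noise rate can be reached with a number of rounds linear in the length of an arbitrary noiseless protocol remains open. We have also not addressed the running time of the two maximizations used in decoding, or protocols with private randomness.

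## APPENDIX A
## TECHNICAL PRELIMINARIES

*1) Proof of Lemma 1:* Choose a rational number $\kappa_1\in(\lambda,\mu)$. By (1), there is a positive integer $J$ with $\kappa_1/J<2\sqrt\mu-\lambda$. Put

$$\kappa_j=\kappa_1\,\frac{J+1-j}{J},\qquad 1\le j\le J+1 .$$

Then $\kappa_{J+1}=0$ and $\kappa_j<\mu$ for all $j$. For $1\le j\le J$, the arithmetic–geometric mean inequality gives

$$\kappa_{j+1}+\frac\mu{\kappa_j}=\kappa_j+\frac\mu{\kappa_j}-\frac{\kappa_1}J\ge2\sqrt\mu-\frac{\kappa_1}J>\lambda .$$

Set $N_j=\kappa_jN_{j-1}$, with $N_0$ chosen to clear all denominators. Multiplying the last display by $N_j$ gives the first inequality of (4). The other inequalities hold by construction. ∎

*2) The outer code:* Take $q=\lceil2/\eta\rceil$ and $T=\lceil4k/\eta^2\rceil$, and choose all symbols $g_t(z)$ independently and uniformly. By Hoeffding's inequality, two given codewords agree in more than $\eta T$ coordinates with probability at most $e^{-\eta^2T/2}\le e^{-2k}$. There are fewer than $4^k$ pairs, so a suitable code exists.

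## APPENDIX B
## PROOF OF LEMMA 2

We construct a nonnegative potential $\Psi$ such that $\phi+\Psi$ never increases, where $\phi$ is the slack accumulated on the link.

*1) The potential:* Put

$$u=\mu-\delta,\qquad v_j=(1-\delta)\frac{N_{j+1}}{N_j}\quad(1\le j\le J),\qquad v_{J+1}=0 .$$

By (5), $0\le v_j\le u$. For a responder $P$ in state $(\ell_P,c_P)$, define

$$\theta_P=\min\left\{1,\frac{(c_P-N)^+}{L_{\ell_P}}\right\}.$$

If $Q$ is the other responder, define

$$R_{PQ}=(u+v_j)\bigl(C_j-c_Q\mathbf 1[\ell_Q=j]\bigr),\qquad\text{where } j=\ell_P+1 .$$

The potential is

$$\Psi=u(c_P+c_Q)+\theta_PR_{PQ}+\theta_QR_{QP}. \tag{9}$$

A responder with count zero has $\theta=0$, so its level does not affect $\Psi$.

A count at level $j\ge1$ increases only during slot $j$, and by at most $N_j$. The firing rule is applied immediately afterwards. By induction, such a count is below $N+L_j+N_j$ at the start of slot $j$, and below $C_j$ at all times. Together with (6), this gives

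$$0\le R_{PQ}\le2\mu C_{\ell_P+1}\le\delta L_{\ell_P}. \tag{11}$$

In particular, $\Psi\ge0$.

*2) Effect of one heard pulse:* Suppose that $Q$ hears a pulse. If its count increases at level $j$, then $\theta_Q$ increases by at most $1/L_j$. By the bound on $R_{QP}$ just proved,

$$\Delta\Psi\le u+\delta-(u+v_j)\,\theta_P\,\mathbf 1[\ell_P=j-1]. \tag{12}$$

This includes the step from count zero, in which $\theta_Q$ stays zero. If its count decreases, then $\theta_Q$ does not increase, and

$$\Delta\Psi\le-u+(u+v_{\ell_Q})\,\theta_P\,\mathbf 1[\ell_P=\ell_Q-1]. \tag{13}$$

The last term is absent when $\ell_Q=0$.

Call a heard pulse *genuine* if the other responder's pulse was delivered at that offset, and *false* otherwise. We charge the term $-e$ of (2) at the moment of firing. A genuine pulse then changes $\phi$ by at most $\mu$, and a false pulse changes it by at most $-\mu$.

*3) False pulses:* Both (12) and (13) are at most $\mu$. Hence a false pulse does not increase $\phi+\Psi$.

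*4) Bursts:* Suppose that $P$ fires at the start of slot $j$. We bound the combined effect of the subtraction, the charge $-N_j$, and the genuine pulses of this slot. False pulses in the slot have already been accounted for.

We have $\ell_P=j-1$, and $c_P\ge N+L_{j-1}$ even after the subtraction. Thus $\theta_P=1$ before the subtraction and throughout the slot. The subtraction changes $\Psi$ by

$$-uN_{j-1}+(u+v_{j-1})N_{j-1}\,\theta_Q\,\mathbf 1[\ell_Q=j-2], \tag{14}$$

where the second term is absent for $j=1$. There are two cases.

*Case 1: $\ell_Q=j-2$ and $\theta_Q>0$ at the start of the slot.* The quantity (14) is at most $v_{j-1}N_{j-1}=(1-\delta)N_j$. Since $c_Q>N\ge N_j$, every pulse heard in this slot decreases $c_Q$. The indicator in (13) vanishes, so each genuine pulse changes $\phi+\Psi$ by at most $\mu-u=\delta$. The combined effect is at most

$$(1-\delta)N_j-N_j+\delta N_j=0 .$$

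*Case 2: otherwise.* The quantity (14) equals $-uN_{j-1}$. If $j=J+1$, no pulse is sent and we are done, so assume $j\le J$.

A genuine pulse that increases $c_Q$ has $\Delta\Psi\le\delta-v_j$, by (12). A genuine pulse that decreases $c_Q$ finds $\ell_Q\ne j$. The indicator in (13) then vanishes, and $\Delta\Psi\le-u\le\delta-v_j$. So each genuine pulse changes $\phi+\Psi$ by at most the positive number $\mu+\delta-v_j$. The combined effect is at most

$$-uN_{j-1}-N_j+(\mu+\delta-v_j)N_j=(\lambda+\delta)N_j-(\mu-\delta)N_{j-1}-(1-\delta)N_{j+1},$$

which is nonpositive by (5).

*5) Conclusion:* No slot increases $\phi+\Psi$, and $\Psi\ge0$. Hence the final slack is at most the initial value of $\Psi$. This value is $0$ when both counts start at zero. When Bob's responder starts at $(0,m)$, it is at most $um+2\mu C_1$. ∎

## APPENDIX C
## PROOF OF THEOREM 2

The opening uses $TqS$ rounds, and the conference uses at most $TSq^2J\Gamma$ rounds. Every factor other than $T$ depends only on $\alpha$, so the total is $O_\alpha(k)$. It remains to show that a wrong output forces the total slack $\phi$ to be negative. Positions that the protocol does not use have nonpositive slack, and we discard them.

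*1) The opening:* Alice sends $ST$ pulses. Of these, $W(x)$ are delivered, and $W-W(x)$ further pulses are forged. The slack of the opening is therefore

$$\phi_0=\mu\bigl(2W(x)-W\bigr)-ST .$$

If $\hat x=x$, then (8) gives

$$\phi_0\le T\bigl(\mu(m+1)-S\bigr). \tag{15}$$

If $\hat x\ne x$, the two codewords share at most $\eta T$ groups, so $W(x)+W(\hat x)\le W+\eta ST$. We also have $W(x)\le W(\hat x)$. Using the first inequality when $2W(\hat x)\ge W$ and the second otherwise, we get

$$2W(x)-W\le-\bigl(2W(\hat x)-W\bigr)^++2\eta ST .$$

Hence

$$\phi_0\le T\bigl(-\mu m+2\mu\eta S-S\bigr). \tag{16}$$

*2) The links in a lane:* Call lane $t$ *agreeing* if $g_t(x)=g_t(\hat x)$, and *differing* otherwise. Consider the pairing of the same name. For each pair of responders in it, take all positions of the lane that are passed to either of the two. These sets are disjoint for different pairs.

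Every pulse actually sent carries its sender's tag, so it is routed by this pairing. Each pair is therefore linked by its set of positions, in the sense of Lemma 2. The only responders that may be unpaired are $M_{J+1}$, which sends nothing, and $M_1$ in an agreeing lane. We draw two conclusions.

- In a differing lane, every pulse sent lies in a link. By Lemma 2, the link of $M_1$ and $M_2$ has slack at most $\mu m+2\mu C_1$, and every other link has slack at most $0$. The lane has slack at most $\mu m+2\mu C_1$.
- In an agreeing lane, every link has slack at most $0$. The only pulses sent outside the links are those of $M_1$. They lie in the vote positions, and there are at most $S\Gamma$ of them. The lane has slack at most $\lambda S\Gamma$.

*3) Bob is wrong:* Suppose that $\hat x\ne x$. At most $\eta T$ lanes are agreeing. Adding the lane bounds to (16) gives

$$\frac\phi T\le(-\mu m+2\mu\eta S-S)+(\mu m+2\mu C_1)+\eta\lambda S\Gamma=-S+2\mu C_1+\eta S(2\mu+\lambda\Gamma).$$

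By (7), each of the last two terms is less than $S/2$. Hence $\phi<0$.

*4) Bob is right and Alice is wrong:* Suppose that $\hat x=x$ and $\hat y\ne y$. All lanes are agreeing, and all links have nonpositive slack. Outside the links, we keep the vote positions and the positions passed to $M_1$. Nothing is sent in the others.

First consider the votes. Let $r$ and $f$ be the total numbers of delivered and forged votes. Lanes with $g_t(y)=g_t(\hat y)$ support $y$ and $\hat y$ equally. In the remaining lanes taken together, $\hat y$ therefore has at least as many supporting votes as $y$. In those lanes, every delivered vote supports $y$, and every vote supporting $\hat y$ is forged. The lanes with $g_t(y)=g_t(\hat y)$ contain at most $\eta TS\Gamma$ delivered votes. Thus

$$r-f\le\eta TS\Gamma. \tag{17}$$

Next, let $e_t$ and $f_t$ be the numbers of pulses that $M_1$ sends and hears in lane $t$. The positions passed to $M_1$ have a tag different from $g_t(x)$, so Alice sends nothing in them. Their slack is at most $-\mu f_t$.

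Responder $M_1$ cannot fire in slot $1$ of all $S$ cycles, because its count at level $0$ starts at $m\le S$ and never increases. Suppose that it fires in slot $1$ of the first $h$ cycles and not in slot $1$ of the next. By that time, its count at level $0$ has fallen below $N+L_0+N_0\le C_0$, or has been exhausted. Only firings and heard pulses reduce this count, so

$$hN_0+f_t\ge m-C_0 .$$

Since $e_t\ge hN_1=\kappa hN_0$ and $\kappa<\mu$, it follows that

$$e_t+\mu f_t\ge\kappa(m-C_0). \tag{18}$$

Combining (15), (17) and (18), we obtain

$$\frac\phi T\le\mu(m+1)-S-\kappa(m-C_0)+\mu\eta S\Gamma .$$

Since $m\le S$, we have $(\mu-\kappa)m-S\le(\mu-\kappa-1)S=-\sigma S$. Therefore

$$\frac\phi T\le-\sigma S+\mu(1+C_0)+\mu\eta S\Gamma .$$

By (7), $\mu(1+C_0)<\sigma S/2$ and $\mu\eta S\Gamma\le\sigma S/2$. Hence $\phi<0$.

In both cases $\mathsf{NC}>\alpha\,\mathsf{CC}$, which proves the theorem. ∎

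## APPENDIX D
## PROOFS OF THEOREM 3 AND COROLLARY 2

*1) The chain:* Consider an $n$-round protocol that tolerates noise rate $\alpha\in(0,1)$. Let $P_j$ denote Alice for even $j$ and Bob for odd $j$. We define inputs $z_j$ and sequences $\tau_j\in(\Sigma\cup\{\emptyset\})^n$ recursively.

Let $\tau_{-1}$ be all silence, and let $z_0$ be arbitrary. Given $z_j$ and $\tau_{j-1}$, run $P_j$ on input $z_j$ and feed it the sequence $\tau_{j-1}$. Let $\tau_j$ be the sequence that it sends. Choose $z_{j+1}$ to be any input different from its output. Let $w_j$ be the number of non-silent symbols of $\tau_j$, so that $w_{-1}=0$ and $0\le w_j\le n$.

For $j\ge0$, consider the execution in which $P_j$ holds $z_j$ and $P_{j+1}$ holds $z_{j+1}$. The adversary delivers the symbols of $P_j$ unchanged, and replaces everything sent to $P_j$ by $\tau_{j-1}$. Then $P_j$ sends $\tau_j$, and so $P_{j+1}$ sends $\tau_{j+1}$. In this execution,

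$$\mathsf{CC}=w_j+w_{j+1},\qquad\mathsf{NC}\le w_{j-1}+w_{j+1}.$$

The output of $P_j$ is wrong, by the choice of $z_{j+1}$. Therefore $w_{j-1}+w_{j+1}>\alpha(w_j+w_{j+1})$, which is the same as

$$w_{j+1}>\lambda w_j-\mu w_{j-1}\qquad(j\ge0). \tag{19}$$

*2) Proof of Theorem 3:* At $\alpha=2\sqrt2-2$, we have $\lambda=2\rho$ and $\mu=\rho^2$, where $\rho=1+\sqrt2$. Inequality (19) becomes

$$w_{j+1}-\rho w_j>\rho\,(w_j-\rho w_{j-1}).$$

Since $w_0-\rho w_{-1}\ge0$, induction gives $w_{j+1}>\rho w_j\ge w_j$ for all $j\ge0$. The integers $w_j$ thus increase without bound, which contradicts $w_j\le n$. ∎

*3) Proof of Corollary 2:* By (1), we can write $\lambda=2\sqrt\mu\cos\omega$ with $0<\omega<\pi/2$. Then

$$\sin^2\omega=\frac{4-4\alpha-\alpha^2}{4(1-\alpha)}=O(\alpha^*-\alpha).$$

For $\alpha\ge2/3$, we also have $\omega<\pi/3$ and $\mu\ge3$. The sequence

$$U_i=\mu^{i/2}\,\frac{\sin((i+1)\omega)}{\sin\omega}$$

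satisfies $U_{-1}=0$, $U_0=1$ and $U_{i+1}=\lambda U_i-\mu U_{i-1}$.

Put $d_0=w_0$, and $d_j=w_j-\lambda w_{j-1}+\mu w_{j-2}$ for $j\ge1$. By (19), all $d_j$ are nonnegative. Moreover $d_0+d_1\ge1$, because either $w_0\ge1$, or $w_0=0$ and $d_1=w_1\ge1$. Solving the recurrence gives

$$w_p=\sum_{j=0}^pd_jU_{p-j}.$$

Take $p=\lfloor\pi/\omega\rfloor-2\ge1$. For $0\le i\le p$, the angle $(i+1)\omega$ lies in $[\omega,\pi-\omega]$, so $U_i\ge\mu^{i/2}$. Hence

$$w_p\ge\mu^{(p-1)/2}=2^{\Omega(1/\sqrt{\alpha^*-\alpha})}$$

as $\alpha\to\alpha^*$. The sequence $\tau_p$ is sent in one of the executions constructed above. ∎
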